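\documentclass[12pt]{article}
\usepackage{amssymb, amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Observability up to a $C^1$ boundary\\
for parabolic equations\\
with leading coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove observability from any space-time set of positive measure, and hence null
controllability, for parabolic equations of order $2m$ in a bounded $C^1$ domain. Up to the boundary,
the coefficients are analytic in $x$ and only measurable in $t$. The boundary conditions are
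restricted only by the energy inequality.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded connected open set with $C^1$ boundary. We study the
operator of order $2m$
\begin{equation}\label{op}
\cL=\partial_t+\cA(t),\qquad \cA(t)=(-1)^m\sum_{|\alpha|\le 2m}a_\alpha(x,t)D^\alpha,
\end{equation}
where $D_i=\partial/\partial x_i$. Its coefficients are measurable in $t\in\R$. There is a number
$\nu\in(0,1)$ such that, for every $t$,
\begin{equation}\label{hol}
a_\alpha(\cdot,t)\ \mbox{ is holomorphic and }\ |a_\alpha|\le\nu^{-1}\ \mbox{ in }\
\{z\in\C^n:\dist(z,\Omega)<\nu\}.
\end{equation}
The leading coefficients are real for $x\in\Omega$, and
\begin{equation}\label{ell}
\sum_{|\alpha|=2m}a_\alpha(x,t)\xi^\alpha\ge\nu|\xi|^{2m},\qquad x\in\Omega,\quad\xi\in\R^n.
\end{equation}
A {\it solution} in an open cylinder is a function $u$ with $D^\alpha u\in L_{2,{\rm loc}}$,
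$|\alpha|\le m$, that satisfies $\cL u=0$ as a distribution. We write $\|\cdot\|$ and $\|\cdot\|_m$
for the norms in $L_2(\Omega)$ and $W^m_2(\Omega)$, and we put $\sigma=\frac1{2m-1}$.

Given $\cD\subset\Omega\times(0,T)$, we ask whether the {\it observability inequality}
\begin{equation}\label{obs}
\|u(T)\|\le C_\cD\,\|u\|_{L_1(\cD)}
\end{equation}
holds for the solutions of a boundary value problem for $\cL$. By duality, it means that any initial
state of the adjoint problem can be steered to zero by a bounded control supported in the
time-reversed set $\cD$.

For $m=1$ and open control regions, null controllability was established by Lebeau and Robbiano
\cite{LR} and by Fursikov and Imanuvilov \cite{FI}. The latter approach allows the leading
coefficients to depend on $t$, but differentiates them in $t$. Arbitrary sets of positive measure were
treated in \cite{AEWZ} for the heat equation and in \cite{WZ} for the heat equation with a bounded
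potential. Fourth order equations in smooth domains were studied in \cite{GK}, \cite{LeR}.
Coefficients that are only measurable in time have been handled when there is no boundary: see
\cite{BGST} for $x$-independent operators in $\R^n$, and \cite{LW} for lower order coefficients,
analytic in $x$, on the torus.

For equations of arbitrary order in a domain, the strongest result we know is due to Escauriaza,
Montaner and Zhang. It extends their work \cite{EMZ1} on autonomous equations.

\begin{prop}[\cite{EMZ}, Theorem 2 and Remark 2]\label{prEMZ}
Let $\partial\Omega$ be analytic, and let the coefficients of $\cL$ be analytic in $(x,t)$ on
$\overline\Omega\times[0,1]$. Then {\rm(\ref{obs})} holds for solutions of the Dirichlet problem,
for every $T\le1$ and every measurable $\cD$ of positive measure. If $\cD=\omega\times(0,T)$, then
$C_\cD\le\exp(CT^{-\sigma})$.
\end{prop}

The proof uses analyticity of solutions up to the boundary. That property fails when the
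coefficients are rough in time (Remark \ref{rem1}). Moreover, the operators $\cA(t)$ have no common
spectral subspaces in general. As far as we know, the validity of (\ref{obs}) has remained open even
for the Dirichlet problem for $\partial_t-a^{ij}(t)D_iD_j$ in a disc, with measurable $a^{ij}$.
\medskip

We replace analyticity at the boundary by an estimate for the lateral Cauchy problem, in which no
boundary condition is imposed. Let $d(x)=\dist(x,\partial\Omega)$ and
$\Omega_\delta=\{x\in\Omega:d(x)>\delta\}$.

\begin{thm}\label{T1}
Let $1<\gamma<\frac{2m}{2m-1}$. There exist $r_0,c_*\in(0,1)$ and $C_*>1$, depending only on $n$, $m$,
$\nu$, $\gamma$ and $\Omega$, with the following property. Suppose that
\begin{equation}\label{condL}
0<\delta\le r_0,\qquad\lambda\ge0,\qquad L\ge C_*\,\delta^{-\gamma}\big(1+\delta\lambda^{\frac1{2m}}\big).
\end{equation}
Let $I=\{t:|t-t_0|<C_*L^{1-2m}\}$, and let $u$ be a solution in $\Omega\times I$ such that
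\begin{equation}\label{hypT1}
|u|\le e^{\lambda|t-t_0|}\ \mbox{ in }\ \Omega_{c_*\delta}\times I,\qquad
|u|\le e^{-L+\lambda|t-t_0|}\ \mbox{ in }\ \Omega_{r_0}\times I.
\end{equation}
Then
$$
|u(x,t_0)|\le\exp(-c_*\delta^\gamma L),\qquad x\in\Omega_\delta.
$$
\end{thm}

Thus the H\"older exponent in the propagation of smallness decays at the boundary almost linearly,
whatever $\nu$ and $m$ are. The solutions $\exp(-(1+i)Lx+2iL^2t)$ of the heat equation show that
$\gamma<1$ is impossible.

Our principal result concerns solutions
$u\in C([0,T];L_2(\Omega))\cap L_2(0,T;W_2^m(\Omega))$ that obey the energy inequality
\begin{equation}\label{energy}
\|u(t_2)\|^2+\nu\int\limits_{t_1}^{t_2}\|u\|_m^2\,dt\le\|u(t_1)\|^2+\nu^{-1}\int\limits_{t_1}^{t_2}\|u\|^2\,dt
\end{equation}
for $0\le t_1<t_2\le T$.

\begin{thm}\label{T2}
Let $0<T\le1$, and let $\cD\subset\Omega\times(0,T)$ be a measurable set of positive measure.
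\smallskip

{\rm(i)} Inequality {\rm(\ref{obs})} holds for every solution subject to {\rm(\ref{energy})}. The
constant $C_\cD$ depends only on $n$, $m$, $\nu$, $\Omega$ and $\cD$.
\smallskip

{\rm(ii)} If $\cD=\omega\times(0,T)$, then $C_\cD\le\exp(CT^{-\varkappa})$ for every
$\varkappa>\sigma$. Here $C$ depends only on $n$, $m$, $\nu$, $\Omega$, $\omega$ and $\varkappa$.
\end{thm}

To state the consequence for control, let $V$ be a closed subspace of $W^m_2(\Omega)$ containing
$C_0^\infty(\Omega)$. Let ${\mathfrak a}(t;\cdot,\cdot)$ be uniformly bounded sesquilinear forms on $V$,
measurable in $t$. Suppose that
$\re{\mathfrak a}(t;v,v)\ge\nu\|v\|_m^2-\nu^{-1}\|v\|^2$, and that
${\mathfrak a}(t;v,\varphi)=(\cA(t)v,\varphi)$ whenever $v$ or $\varphi$ belongs to $C_0^\infty(\Omega)$.

\begin{cor}\label{C1}
Let $T$ and $\cD$ be as in Theorem {\rm\ref{T2}}. For every $u_0\in L_2(\Omega)$ there is $f$,
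vanishing outside $\cD$, with $\|f\|_{L_\infty}\le C\|u_0\|$, such that the solution
$u\in L_2(0,T;V)$ of
$$
(\partial_tu,\varphi)+{\mathfrak a}(t;u,\varphi)=(f,\varphi)\quad(\varphi\in V),\qquad u(0)=u_0,
$$
satisfies $u(T)=0$. If $\cD=\omega\times(0,T)$, the constant $C$ obeys the bound of
Theorem {\rm\ref{T2}\,(ii)}.
\end{cor}

By G\aa rding's inequality this covers the Dirichlet problem of any order. For $m=1$ it also covers
the conormal, Robin and mixed problems.

\begin{Rem}\label{rem1}
{\rm Let $u>0$ solve $u_t=u_{xx}+b(t)u_x$ for $0<x<1$, with zero boundary values and bounded $b$.
If $D^ju$, $j\le4$, are bounded up to $x=0$, then the equation shows that $u_x(0,\cdot)$ and
$u_{xx}(0,\cdot)$ are Lipschitz. Since $u_{xx}=-bu_x$ and $u_x>0$ at $x=0$, the function $b$ must be
locally Lipschitz. Hence, under our assumptions, solutions need not be even $C^4$ in $x$ at an
analytic boundary.}
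\end{Rem}

\begin{Rem}
{\rm For $m=1$, no exponent $\varkappa<1$ is admissible in Theorem \ref{T2} (ii), already for the
heat equation, see \cite{Mi}. We do not reach the endpoint $\varkappa=\sigma$, which Proposition
\ref{prEMZ} gives in the analytic case.}
\end{Rem}

The proof of Theorem \ref{T1} rests on a pointwise maximum principle for the holomorphic extension of
$u$ in the normal variable. It uses only the sign of a time derivative, so the coefficients are never
differentiated in $t$. This principle and the interior estimates occupy Section \ref{S2}. In Section
\ref{S3} we reduce the problem to the normal variable, by means of a norm that sees only low
tangential frequencies, and we prove both theorems. Filtering frequencies in the variables of
analyticity is an idea familiar from unique continuation, see \cite{Ta}. Two technical lemmas are
proved in the Appendix.
\medskip

Throughout, $B_r(x)$ and $\cB_r(x)$ are the open balls with center $x$ in $\R^n$ and in $\C^n$, and
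$\cD_t=\{x:(x,t)\in\cD\}$. Constants $C$, $c$ may change from line to line. They depend on $n$, $m$,
$\nu$, $\Omega$ and on the parameters fixed in the statement being proved. Dependence on the
parameter $\eta$ introduced below is shown by writing $C(\eta)$.

\section{Preliminary results}\label{S2}

\subsection{Interior estimates}

The first lemma is essentially contained in \cite[Theorem 1 and Remark 1]{EMZ}. Since we need a
local and scale invariant version, a proof is included in the Appendix.

\begin{lem}\label{Lan}
There are $\rho_0\in(0,\frac12)$ and $C$, depending only on $n$, $m$ and $\nu$, such that the following
holds. Let $B_r(x)\subset\Omega$, $r\le\nu$, $0<\tau\le r^{2m}$, and let $u$ be a solution in an open
cylinder containing $B_r(x)\times(t-\tau,t]$. Then $u(\cdot,t)$ extends holomorphically to
$\cB_{\rho_0r}(x)$, and there
\begin{equation}\label{an}
|u(z,t)|\le C\exp\Big(\big(r^{2m}/\tau\big)^{\sigma}\Big)\,r^{-\frac n2}\sup_{t-\tau<s<t}\|u(s)\|_{L_2(B_r(x))}.
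\end{equation}
\end{lem}

We always take the continuous representative of $u$. Extensions to overlapping balls agree, and they
are continuous in $t$ by Vitali's theorem. By the uniqueness theorem for holomorphic functions they
satisfy
\begin{equation}\label{inteq}
u(z,t)=u(z,t')-\int\limits_{t'}^t\cA(s)u(z,s)\,ds.
\end{equation}

We also use the following theorem of Vessella \cite{V}, in the form given in \cite[Lemma 1]{EMZ}.

\begin{prop}\label{prV}
Let $0<\varrho\le1$, and let $\omega\subset B_R$ be measurable, $|\omega|\ge\varrho|B_R|$. If
$|D^\alpha f|\le M(\varrho R)^{-|\alpha|}|\alpha|!$ in $B_R$ for all $\alpha$, then
$$
\sup_{B_R}|f|\le CM^{1-\theta}\big(|\omega|^{-1}\|f\|_{L_1(\omega)}\big)^\theta,
$$
where $C$ and $\theta\in(0,1)$ depend only on $n$ and $\varrho$.
\end{prop}

\begin{lem}\label{Lint}
Let $U\Subset\Omega$ be a connected open set, and let $\mu>0$. There are $\varrho,\theta\in(0,1)$ and
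$C$ such that the following holds for all sufficiently small $\tau$. Let $u$ be a solution in an
open cylinder containing $\Omega\times(t-\tau,t]$, with $\|u(s)\|\le1$ for $t-\tau<s<t$. Let
$\omega\subset U$, $|\omega|\ge\mu$. Then
$$
|u(z,t)|\le C\exp(\tau^{-\sigma})\min\big\{1,\|u(t)\|^\theta_{L_1(\omega)}\big\},\qquad
z\in\cB_\varrho(x),\quad x\in U.
$$
\end{lem}

\begin{proof}
Put $R=\frac12\rho_0\min\{\nu,\dist(U,\partial\Omega)\}$. By Lemma \ref{Lan}, the function
$f=u(\cdot,t)/M$, with $M=C\exp(\tau^{-\sigma})\ge1$, is bounded by $1$ in $\cB_{2R}(x)$ for $x\in U$.
Cover $U$ by finitely many balls $B_{R/2}(x_i)$, $x_i\in U$. By Cauchy's inequalities, Proposition
\ref{prV} applies in each $B_R(x_i)$. One of these balls contains a part of $\omega$ of measure at
least $c\mu$, and every other one is joined to it by a chain of overlapping balls. Applying
Proposition \ref{prV} along these chains, we get $|f|\le C\|f\|_{L_1(\omega)}^{\theta'}$ in
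$B_{R/2}(x)$ for all $x\in U$, with some $\theta'>0$.

Let $z=y+iy'\in\cB_{R/8}(x)$, $y'\ne0$. The function $\zeta\mapsto f\big(y+\zeta Ry'/(4|y'|)\big)$
is bounded by $1$ in the unit disc and satisfies the preceding bound on the real diameter. It equals
$f(z)$ at a point with $|\zeta|\le\frac12$. The two constants theorem completes the proof.
\end{proof}

The next lemma carries smallness across short gaps in time.

\begin{lem}\label{Lgap}
Let $x\in\Omega$, $\varrho\le\nu$. Let a solution $u$ be holomorphic and bounded by $M$ in
$\cB_\varrho(x)$ at all times between $t$ and $t'$, and let $|u(\cdot,t')|\le\varepsilon$ in
$\cB_\varrho(x)$. If $k\in\mathbb N$ and $|t-t'|\le c\,k^{1-2m}$, where $c=c(n,m,\nu,\varrho)>0$, then
$$
|u(x,t)|\le2\varepsilon+e^{-k}M.
$$
\end{lem}

\begin{proof}
Iterate (\ref{inteq}) $k$ times. Then $u(x,t)$ is a sum of terms indexed by $j=0,\dots,k$. Up to
sign, the $j$-th term is the integral of $\cA(s_1)\cdots\cA(s_j)f(x)$ over a simplex of volume
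$|t-t'|^j/j!$. Here $f=u(\cdot,t')$ if $j<k$, and $f=u(\cdot,s_k)$ if $j=k$. Cauchy's inequalities on
$j$ nested balls bound the integrand by $(Cj^{2m})^j\sup|f|$. Since $j!\ge(j/e)^j$, the $j$-th term
is at most $e^{-j}\sup|f|$ when $c$ is small.
\end{proof}

\subsection{A maximum principle in a sector}

Fix $\rho\in(0,1)$ and $\gamma\in(1,2)$. We first construct a barrier in the sector
$\{w=w_1+iw_2:\ w_1>0,\ |w_2|\le\rho w_1\}$.

The set $\Sigma=\{b\in\R:\re(1+ib)^{2m}=0\}$ is finite and symmetric. Therefore we can choose a smooth,
odd, nondecreasing function $b(s)$ such that
\begin{equation}\label{defb}
b(s)=1/\rho\ \mbox{ for }\ s\ge\rho/2;\qquad b'(s)=0\ \mbox{ whenever }\ b(s)\in\Sigma.
\end{equation}
For $|s|\le\rho$ put
$$
q(s)=\exp\int\limits_0^s\frac{r\,b'(r)}{1-r\,b(r)}\,dr,\qquad g(s)=q(s)\big(1-s\,b(s)\big).
$$
The integrand is taken to be zero for $|r|\ge\rho/2$. Then $1\le q\le C$, and differentiation gives
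$$
g'=-qb,\qquad g-sg'=q,\qquad gg''=-q^2b'.
$$
Define $G(w)=w_1g(s)$, where $s=w_2/w_1$. Then $0\le G\le w_1$, with $G=w_1$ on the real axis and
$G=0$ on the sides of the sector. Further, $\nabla G=q\,(1,-b)$ and $G\Delta G=(1+s^2)gg''$. Hence,
where $G>0$,
$$
\Delta(G^\gamma)=\gamma G^{\gamma-2}q^2\big[(\gamma-1)(1+b^2)-(1+s^2)b'\big].
$$
Thus $\Delta(G^\gamma)\le0$ forces $b'(s)\ge\frac{\gamma-1}2$. The set of such $s$ is compact, and
$b(s)\notin\Sigma$ on it by (\ref{defb}). So there is $c_0=c_0(m,\rho,\gamma)>0$ such that
\begin{equation}\label{dich}
G>0,\quad\Delta(G^\gamma)\le0\qquad\Longrightarrow\qquad|\re(1+ib)^{2m}|\ge c_0|1+ib|^{2m}.
\end{equation}

For $\eta\in(0,1)$ set
$$
S=\{w:\ \eta/4\le w_1\le5/2,\ |w_2|\le\rho w_1\}.
$$

\begin{lem}\label{Lmax}
There is $\kappa=\kappa(m,\nu,\rho,\gamma)>0$ such that for every $\eta\in(0,1)$ one can find
$K(\eta)$ and $L(\eta)$ with the following property. Let
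$$
K\ge K(\eta),\qquad L\ge L(\eta),\qquad\tau=KL^{1-2m},\qquad p=\eta^{\gamma-1}L.
$$
Let $X$ be a complex Banach space, and let $v:S\times[-\tau,\tau]\to X$ be continuous. Assume that in
the interior of $S$ the function $v$ is holomorphic in $w$, is an indefinite Bochner integral in $t$,
and satisfies, for each $w$ and almost all $t$,
\begin{equation}\label{ineq1d}
\big\|\partial_tv+(-1)^ma(t)\partial_w^{2m}v\big\|_X\le\kappa\sum_{j=0}^{2m}p^{2m-j}\|\partial_w^jv\|_X+e^{-L},
\end{equation}
where $\nu\le a(t)\le\nu^{-1}$. If $\|v\|_X\le1$ everywhere and $\|v\|_X\le e^{-L/2}$ for $w_1\ge2$, then
$$
\|v(\eta,0)\|_X\le\exp(-\eta^\gamma L/32).
$$
\end{lem}

\begin{proof}
Put
$$
\Phi(w)=\tfrac1{16}\big[(\eta/2)^\gamma-G(w)^\gamma\big],\qquad\Psi(w,t)=L\Phi(w)+L\,(t/\tau)^2.
$$
We have $\Phi>-\frac12$ on $S$ and $\Phi(\eta)\le-\eta^\gamma/32$. So it suffices to prove that
$\|v\|_X\le e^\Psi$. By hypothesis, this holds if $G\le\eta/2$, if $w_1\ge2$, and if $|t|=\tau$.

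Suppose that the maximum of $\|v\|_Xe^{-\Psi}$ exceeds $1$ and is attained at $(w^0,t^0)$. Then
$|t^0|<\tau$, $G(w^0)>\eta/2$ and $w^0_1<2$. Since $G$ is Lipschitz, a disc of radius $c\eta$ about
$w^0$ lies in $S\cap\{G>\eta/4\}$. In that disc the second derivatives of $\Phi$ are bounded by
$C(\eta)$. Let $M=\|v(w^0,t^0)\|_X$. Then $M>e^{-L/2}$ and
\begin{equation}\label{touch}
\|v(w,t)\|_X\le M\exp\big(\Psi(w,t)-\Psi(w^0,t^0)\big).
\end{equation}
Take a functional $l$ of norm $1$ with $l(v(w^0,t^0))=M$, and set $f=l(v)$.

Near $w^0$ the function $\log|f(\cdot,t^0)|$ is harmonic, and $\log|f(\cdot,t^0)|-L\Phi$ has a maximum at
$w^0$. Hence $\Delta\Phi(w^0)\ge0$, and (\ref{dich}) applies at $w^0$. Put
$$
\zeta=(\partial_{w_1}-i\partial_{w_2})\Phi(w^0)=-\tfrac\gamma{16}\,G^{\gamma-1}q\,(1+ib),\qquad P=L|\zeta|.
$$
We obtain
\begin{equation}\label{zeta}
|\re(L\zeta)^{2m}|\ge c_0P^{2m},\qquad P\ge p/32.
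\end{equation}

By (\ref{touch}) and Taylor's formula for $\Phi$, the holomorphic function
$e^{-L\zeta(w-w^0)}v(w,t^0)$ is bounded by $C(\eta)M$ in the disc $|w-w^0|\le L^{-1/2}$. So its
derivative of order $j\le2m$ at $w^0$ is bounded by $C(\eta)L^{j/2}M$. By the Leibniz rule and
(\ref{zeta}),
\begin{equation}\label{wkb}
\big\|\partial_w^jv(w^0,t)-(L\zeta)^jv(w^0,t^0)\big\|_X\le C(\eta)L^{-\frac12}P^jM,\qquad j\le2m,
\end{equation}
for $t=t^0$. The derivatives $\partial_w^jv$ are continuous in $t$ by Cauchy's formula. Therefore
(\ref{wkb}), with a larger $C(\eta)$, holds for all $t$ near $t^0$.

Insert (\ref{wkb}) into (\ref{ineq1d}) and use $p\le32P$ and $e^{-L}\le e^{-L/2}M$. For almost all $t$
near $t^0$ we get
$$
\big|\partial_tf(w^0,t)+(-1)^ma(t)(L\zeta)^{2m}M\big|\le\big(C(m)\kappa+C(\eta)L^{-\frac12}\big)P^{2m}M.
$$
Choose $\kappa$ and then $L(\eta)$ so that the expression in parentheses on the right is at most
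$\nu c_0/2$. By (\ref{zeta}), $\re\partial_tf(w^0,t)$ then has a constant sign near $t^0$, and its
modulus is at least $\frac12\nu c_0P^{2m}M$. Consequently, for $t$ close to $t^0$ on one of the two sides,
$$
|f(w^0,t)|\ge M\big(1+\tfrac12\nu c_0P^{2m}|t-t^0|\big).
$$
On the other hand, (\ref{touch}) gives $|f(w^0,t)|\le M\exp\big(2K^{-1}L^{2m}|t-t^0|\big)$. Since
$P\ge\eta^{\gamma-1}L/32$, these bounds are incompatible if $K(\eta)$ is large enough.
\end{proof}

\section{Propagation of smallness and observability}\label{S3}

\subsection{One step towards the boundary}

\begin{lem}\label{Lstep}
Let $1<\gamma<2$. There exist $\eta\in(0,\frac12)$, $\bar r\in(0,1)$, $\bar K$ and $\bar L$ such that
the following holds. Let $r\le\bar r$, $L\ge\bar L$ and $I=\{t:|t-t_0|<\bar Kr^{2m}L^{1-2m}\}$. If $u$
is a solution in $\Omega\times I$ and
$$
|u|\le1\ \mbox{ in }\ \Omega_{\eta r/8}\times I,\qquad|u|\le e^{-L}\ \mbox{ in }\ \Omega_r\times I,
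$$
then $|u(x^0,t_0)|\le\exp(-2\eta^\gamma L)$ for all $x^0\in\Omega$ with $d(x^0)=\eta r$.
\end{lem}

\begin{proof}
{\it Choice of constants}. Put $\gamma_0=\frac{1+\gamma}2$ and $\rho=\rho_0/10$. A rotation of
coordinates preserves (\ref{hol}) and (\ref{ell}), with $\nu$ replaced by some $\nu'=c(n,m)\nu$. Let
$\kappa$ and $K(\eta)$ be given by Lemma \ref{Lmax} for $\nu'$, $\rho$ and $\gamma_0$. Let
$\kappa_0\in(0,1)$ be a small constant, independent of $\eta$, to be specified in Step 3. As
$\gamma_0<\gamma$, we can fix $\eta\in(0,\frac12)$ with
\begin{equation}\label{eta}
\min\{1/32,\ \rho\kappa_0/12\}\,\eta^{\gamma_0}\ge4\eta^\gamma.
\end{equation}
Next fix $K\ge K(\eta)$ with $K^{-\sigma}\le\eta^\gamma/2$. Set $\bar K=2K$ and
$R=3C_0\kappa_0^{-1}\eta^{1-\gamma_0}$, where $C_0$ is the constant of Lemma \ref{Lnorm} (see the
Appendix). Finally, $\bar r$ will be taken small and $\bar L$ large. We write
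$$
\tau=KL^{1-2m},\qquad p=\eta^{\gamma_0-1}L,\qquad\xi=\kappa_0p,\qquad N=\lceil2L\rceil,
$$
so that $R\xi\ge C_0N$.
\medskip

{\it Step 1: rescaling}. Let $\bar x$ be a point of $\partial\Omega$ nearest to $x^0$. Move the origin
to $(\bar x,t_0)$, direct the $x_n$-axis along the inner normal, and divide $x$ by $r$ and $t$ by
$r^{2m}$. We write $x=(x',y)$, $x'\in\R^{n-1}$. Now $x^0=(0,\eta)$ and $I=(-2\tau,2\tau)$.

Since $\partial\Omega\in C^1$, for small $\bar r$ the box
$$
\Pi=\{x:\ |x_j|<R+1\ \mbox{ for }j<n,\quad\eta/5<y<3\}
$$
lies in the rescaled domain, and the distance from its points to the boundary differs from $y$ by less
than $\eta/20$. Hence $|u|\le1$ in $\Pi\times I$, and $|u|\le e^{-L}$ in the part of this set where
$y>3/2$.

The new coefficients have the form $a^0_\alpha(t)+\widetilde a_\alpha(z,t)$. Here $a_\alpha^0$ is the
value of the coefficient at the origin if $|\alpha|=2m$, and $a_\alpha^0=0$ otherwise. By (\ref{hol}),
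for small $\bar r$ the functions $\widetilde a_\alpha$ are holomorphic in the polydisc
$\{|z_j|<2R+5\}$ and satisfy $|\widetilde a_\alpha|\le\kappa_0$ there. The coefficient
$a(t)=a^0_{(0,\dots,0,2m)}(t)$ is real, and $\nu'\le a\le1/\nu'$.
\medskip

{\it Step 2: extension in the normal variable}. Let $Q=(-R,R)^{n-1}$, $x'\in\overline Q$,
$\eta/4\le y\le5/2$ and $|t|\le\tau$. The ball $B_{y/5}(x',y)$ lies in $\Pi$, and
$\tau\le(y/5)^{2m}$ for large $L$. By Lemma \ref{Lan}, $u(\cdot,t)$ is holomorphic in
$\cB_{2\rho y}(x',y)$, and there
$$
|u|\le C\exp(K^{-\sigma}L)\le\exp(\eta^\gamma L).
$$
If $y\ge2$, this bound holds with the additional factor $e^{-L}$.

Let $X$ be the space $C(\overline Q)$ with the norm of Lemma \ref{Lnorm}. Define
$$
v(w,t)=e^{-\eta^\gamma L}\,u(\cdot,w,t)\in X,\qquad w\in S,\quad|t|\le\tau.
$$
By Lemma \ref{Lnorm} (i), $\|v\|_X\le1$, and $\|v\|_X\le e^{-L}$ for $w_1\ge2$. By Cauchy's
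inequalities, the derivatives of $v$ in $(x',w)$ of order at most $2m$ are bounded by $C(\eta)$.
Moreover,
\begin{equation}\label{tang}
|D_j^kv(\eta,0)|\le k!\,(\rho\eta)^{-k}\quad\mbox{in }Q,\qquad j<n,\quad k\ge0.
\end{equation}

{\it Step 3: the one-dimensional inequality}. Write $\alpha=(\alpha',\alpha_n)$ and $D_n=\partial_w$.
By (\ref{inteq}),
$$
(-1)^{m+1}\big(\partial_tv+(-1)^ma(t)\partial_w^{2m}v\big)=
\sum_{|\alpha|=2m,\ \alpha'\ne0}a^0_\alpha D^\alpha v+\sum_{|\alpha|\le2m}\widetilde a_\alpha D^\alpha v.
$$
Lemma \ref{Lnorm} (ii) gives
$$
\|D^\alpha v\|_X\le(e\kappa_0p)^{|\alpha'|}\|\partial_w^{\alpha_n}v\|_X+C(\eta)L^{2m}e^{-2L}.
$$
By Lemma \ref{Lnorm} (iii), multiplication by $\widetilde a_\alpha$ has norm at most $2\kappa_0$ in $X$.
Thus every term in both sums contributes at least one factor $\kappa_0$. Since $p\ge1$, we obtain for
large $L$
$$
\big\|\partial_tv+(-1)^ma(t)\partial_w^{2m}v\big\|_X\le
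C\kappa_0\sum_{j=0}^{2m}p^{2m-j}\|\partial_w^jv\|_X+e^{-L},
$$
where $C$ depends only on $n$, $m$ and $\nu$. We fix $\kappa_0$ by the condition $C\kappa_0\le\kappa$.
\medskip

{\it Step 4: return to point values}. Lemma \ref{Lmax} yields
$\|v(\eta,0)\|_X\le\exp(-\eta^{\gamma_0}L/32)$. By (\ref{tang}), Lemma \ref{Lnorm} (iv) applies with
$h=\rho\eta$, for which $h\xi=\rho\kappa_0\eta^{\gamma_0}L$. Taking (\ref{eta}) into account, we find
$$
|u(x^0,0)|\le Ce^{\eta^\gamma L}L^{n-1}\big(e^{-\eta^{\gamma_0}L/32}+e^{-\rho\kappa_0\eta^{\gamma_0}L/12}\big)
\le CL^{n-1}e^{-3\eta^\gamma L}.
$$
For large $L$ this is the assertion. If $n=1$, the same proof works with $X=\C$, and Lemma
\ref{Lnorm} is not needed.
\end{proof}

\subsection{Iteration of the step}

{\bf Proof of Theorem \ref{T1}}. Take $\eta$, $\bar r$, $\bar K$, $\bar L$ from Lemma \ref{Lstep}. Put
$r_0=\eta\bar r$, $c_*=\min\{\eta/8,\eta^\gamma\}$ and
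$$
d_j=\eta^jr_0,\qquad L_j=\eta^{j\gamma}L,\qquad\tau_j=\bar K(d_j/\eta)^{2m}L_j^{1-2m}.
$$
Since $\gamma(2m-1)<2m$, the numbers $\tau_j$ decrease geometrically, and
$\sum_j\tau_j<C_*L^{1-2m}$ if $C_*$ is large. Hence the intervals
$I_j=\{t:|t-t_0|\le\sum_{i\ge j}\tau_i\}$ lie in $I$.

Let $J$ be the first index with $d_J\le\delta$. For $j<J$, condition (\ref{condL}) gives
$$
L_j\ge L\delta^\gamma\ge C_*,\qquad L_j/d_j\ge L\delta^{\gamma-1}\ge C_*\lambda^{\frac1{2m}}.
$$
Therefore, if $C_*$ is large,
\begin{equation}\label{loss}
L_j\ge\bar L,\qquad\lambda\tau_j=\bar K\eta^{-2m-\gamma}\lambda\,(d_j/L_j)^{2m}L_{j+1}\le L_{j+1}.
\end{equation}

We claim that for $0\le j\le J$
\begin{equation}\label{ind}
|u|\le e^{-L_j+\lambda|t-t_0|}\quad\mbox{in}\quad\Omega_{d_j}\times I_j.
\end{equation}
For $j=0$ this is part of (\ref{hypT1}). Suppose that (\ref{ind}) holds for some $j<J$, and let
$x\in\Omega_{d_{j+1}}\setminus\Omega_{d_j}$, $t_1\in I_{j+1}$. Then $r=d(x)/\eta$ satisfies
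$\delta<d_j<r\le d_j/\eta\le\bar r$. Put $M=e^{\lambda|t_1-t_0|+\lambda\tau_j}$. For $|t-t_1|\le\tau_j$ we
have $|u|\le M$ in $\Omega_{\eta r/8}$ and $|u|\le Me^{-L_j}$ in $\Omega_r$. Lemma \ref{Lstep},
applied to $u/M$, and (\ref{loss}) give
$$
|u(x,t_1)|\le Me^{-2L_{j+1}}\le e^{-L_{j+1}+\lambda|t_1-t_0|}.
$$
For $x\in\Omega_{d_j}$ the same bound follows from (\ref{ind}) directly. This proves the claim.

It remains to observe that $\Omega_\delta\subset\Omega_{d_J}$ and
$L_J\ge d_J^\gamma L\ge(\eta\delta)^\gamma L$.\hfill$\square$

\subsection{The observability inequality}

We replace $u$ by $e^{-t/(2\nu)}u$ and $\nu$ by $\nu/2$. This changes only the coefficient of order zero,
and turns (\ref{energy}) into
\begin{equation}\label{diss}
\|u(t_2)\|^2+\nu\int\limits_{t_1}^{t_2}\|u\|_m^2\,dt\le\|u(t_1)\|^2.
\end{equation}
In particular, $\|u(t)\|$ does not increase.

Passing to a subset, we may assume that $\cD$ is a Borel subset of $U\times(0,T)$, where
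$U\Subset\Omega$. By Fubini's theorem there is $\mu>0$ such that the set
$$
E=\{t\in(0,T):|\cD_t|\ge\mu\}
$$
has positive measure. If $\cD=\omega\times(0,T)$, we choose $U$ and $\mu$ depending only on $\omega$,
and then $E=(0,T)$.

We first observe the solution at a time at which its norm decays at a controlled rate.

\begin{lem}\label{Lkey}
Let $\frac1{2m}<\beta<\sigma$. There are positive $\varepsilon_0$, $\lambda_0$ and $C_1$, depending only
on $n$, $m$, $\nu$, $\Omega$, $\beta$, $U$ and $\mu$, with the following property. Let
$\lambda\ge\lambda_0$, $\tau=\lambda^{-\beta/\sigma}$, and suppose that
\begin{equation}\label{dens}
J=(t_0-4\tau,t_0+4\tau)\subset(0,T),\qquad|J\setminus E|\le\varepsilon_0\tau.
\end{equation}
If a solution $u$ satisfies {\rm(\ref{diss})} and
\begin{equation}\label{rate}
\|u(t)\|\le e^{\lambda(t_0-t)}\|u(t_0)\|\qquad\mbox{for}\quad t\in J,\quad t\le t_0,
\end{equation}
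then $\|u(t_0)\|\le\exp(C_1\lambda^\beta)\,\|u\|_{L_1(\cD)}$.
\end{lem}

\begin{proof}
Fix $\gamma\in(1,2m\beta)$, and take $r_0$, $c_*$, $C_*$ from Theorem \ref{T1}. Enlarging $U$, we may
assume that it is open, connected and contains $\Omega_{r_0}$. Put $\ell=\lambda^\beta=\tau^{-\sigma}$. The
restrictions on $\beta$ give
$$
1\le\lambda\tau\le\ell.
$$
Throughout the proof $\lambda$ is large. Normalize $\|u(t_0)\|=1$ and suppose, to the contrary, that
$\|u\|_{L_1(\cD)}<e^{-C_1\ell}$.
\medskip

{\it Step 1: at some time the mass is not concentrated at the boundary}. By (\ref{diss}) and
(\ref{rate}), there is $t_1\in(t_0-\lambda^{-1},t_0)$ such that
$$
1\le\|u(t_1)\|\le e,\qquad\|u(t_1)\|_m^2\le e^2\nu^{-1}\lambda.
$$
Integration along segments transversal to $\partial\Omega$, followed by the interpolation inequality,
gives
$$
\|f\|^2_{L_2(\Omega\setminus\Omega_\delta)}\le C\delta\,\|f\|\,\|f\|_1\le
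C\delta\,\|f\|^{2-\frac1m}\|f\|_m^{\frac1m}.
$$
So there is a constant $c\in(0,1)$ such that
\begin{equation}\label{mass}
\|u(t_1)\|^2_{L_2(\Omega_\delta)}\ge\tfrac12\qquad\mbox{for}\quad\delta=c\,\lambda^{-\frac1{2m}}.
\end{equation}

Let $I=(t_1-\tau,t_1+\tau)$. On $J$ we have
$\|u(t)\|\le e^{\lambda|t-t_0|}\le e^{1+\lambda|t-t_1|}$. Apply Lemma \ref{Lan} with $r=c_*\delta$ and
with a time interval of length $r^{2m}\le\lambda^{-1}$. We get
\begin{equation}\label{big}
|u|\le M_0e^{\lambda|t-t_1|}\quad\mbox{in}\quad\Omega_{c_*\delta}\times I,\qquad
M_0=C\delta^{-\frac n2}\ge1.
\end{equation}

{\it Step 2: smallness in the interior at all nearby times}. Put $L=C_2\ell$, where $C_2$ is fixed so
that $C_*C_2^{1-2m}\le1$. Then $C_*L^{1-2m}\le\tau$.

Since $\|u\|\le e^{4\ell}$ on $J$, Lemma \ref{Lint} shows that, for $x\in U$ and $z\in\cB_\varrho(x)$,
\begin{equation}\label{twob}
|u(z,t)|\le e^{6\ell}\quad(t\in I),\qquad
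|u(z,t')|\le e^{6\ell}\|u(t')\|^\theta_{L_1(\cD_{t'})}\quad(t'\in I\cap E).
\end{equation}
Let $k=\lceil(C_2+7)\ell\rceil$. As $\ell^{1-2m}=\tau$, we can fix $\varepsilon_0\le\frac12$,
independent of $\lambda$, so that Lemma \ref{Lgap} applies with this $k$ whenever
$|t-t'|\le2\varepsilon_0\tau$.

Every $t\in I$ lies in a subinterval of $I$ of length $2\varepsilon_0\tau$. By (\ref{dens}), the part of
$E$ in this subinterval has measure at least $\varepsilon_0\tau$. Hence it contains a point $t'$ with
$\|u(t')\|_{L_1(\cD_{t'})}\le(\varepsilon_0\tau)^{-1}e^{-C_1\ell}$. Here $\tau^{-1}$ is a power of $\ell$.
So, for a sufficiently large constant $C_1$, (\ref{twob}) gives $|u(\cdot,t')|\le\frac14e^{-L}$ in
$\cB_\varrho(x)$. By Lemma \ref{Lgap},
\begin{equation}\label{small}
|u|\le\tfrac12e^{-L}+e^{6\ell-k}\le e^{-L}\quad\mbox{in}\quad U\times I.
\end{equation}

{\it Step 3: the contradiction}. We have $\delta\lambda^{\frac1{2m}}\le1$, while
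$L\delta^\gamma=C_2c^\gamma\lambda^{\beta-\frac\gamma{2m}}$ is a positive power of $\lambda$ times a
constant. Thus (\ref{condL}) holds. By (\ref{big}) and (\ref{small}), Theorem \ref{T1} applies to
$u/M_0$ at the time $t_1$. It gives
$$
\sup_{\Omega_\delta}|u(\cdot,t_1)|\le C\lambda^{\frac n{4m}}\exp\big(-c\,\lambda^{\beta-\frac\gamma{2m}}\big).
$$
For large $\lambda$ this contradicts (\ref{mass}).
\end{proof}

A time satisfying (\ref{rate}) is found by maximizing a weighted norm. This is a variant of the
telescoping method of \cite{Mi2}, \cite{PW}. Measuring time by the accumulated measure of the
observation times is also used in \cite{WZ}.
\medskip

{\bf Proof of Theorem \ref{T2}}. Let $\varkappa>\sigma$ and $\beta=\frac\varkappa{1+\varkappa}$. Then
$\beta>\frac1{2m}$. It is enough to consider $\varkappa$ so close to $\sigma$ that $\beta<\sigma$.

By the theorems of Lebesgue and Egorov, there are a compact set $F\subset E$ of positive measure and a
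number $\tau_0>0$ such that (\ref{dens}) holds for all $t_0\in F$ and $\tau\le\tau_0$. Put
$$
h(t)=|F\cap(0,t)|,\qquad W(t)=\exp\big(-Ah(t)^{-\varkappa}\big)\|u(t)\|,
$$
where $A$ is a large constant, and $W=0$ where $h=0$. The function $W$ is continuous on $[0,T]$. We may
assume that $u(T)\ne0$, so that $\max W>0$.

Let $t_0>0$ be the first point at which the maximum is attained. Then $t_0\in F$. Indeed, otherwise $h$
would be constant near $t_0$, and $W$ would be nonincreasing there. Put
$$
s=h(t_0)\in(0,1],\qquad\lambda=\varkappa A\,(s/2)^{-\varkappa-1},\qquad\tau=\lambda^{-\beta/\sigma}.
$$
Since $(\varkappa+1)\beta=\varkappa>\sigma$, we have
$$
\lambda\ge\varkappa A,\qquad\lambda^\beta=(\varkappa A)^\beta(s/2)^{-\varkappa},\qquad
\tau\le(\varkappa A)^{-\beta/\sigma}s.
$$
As $\beta<1$, we can fix $A$, independently of $s$ and $u$, so that
\begin{equation}\label{choiceA}
\lambda\ge\lambda_0,\qquad C_1\lambda^\beta\le As^{-\varkappa},\qquad\tau\le s/8,\qquad\tau\le\tau_0.
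\end{equation}

The function $h$ is Lipschitz with constant $1$. So for $t_0-4\tau\le t\le t_0$ we have $h(t)\ge s/2$, and
$$
Ah(t)^{-\varkappa}-As^{-\varkappa}\le\lambda(t_0-t).
$$
Together with $W(t)\le W(t_0)$, this gives (\ref{rate}). By Lemma \ref{Lkey} and (\ref{choiceA}),
$$
\exp\big(-A|F|^{-\varkappa}\big)\|u(T)\|=W(T)\le W(t_0)\le\|u\|_{L_1(\cD)}.
$$
This proves (i).

In case (ii) we take $F=[T/3,2T/3]$ and $\tau_0=T/24$. Since $s\le T/3$, the last inequality in
(\ref{choiceA}) follows from the preceding one. Hence $A$ does not depend on $T$, and (ii) is
proved.\hfill$\square$
\medskip

{\bf Proof of Corollary \ref{C1}}. For $\varphi_T\in L_2(\Omega)$, let $\varphi$ be the variational
solution of the backward adjoint problem with $\varphi(T)=\varphi_T$. The formal adjoint of $\cA(T-t)$
has the form (\ref{op}) and satisfies (\ref{hol}), (\ref{ell}) with a smaller $\nu$. The function
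$\varphi(T-t)$ is a solution for this operator and obeys (\ref{energy}). By Theorem \ref{T2},
$\|\varphi(0)\|\le C\|\varphi\|_{L_1(\cD)}$.

By the Hahn--Banach theorem there is $f\in L_\infty(\cD)$, of norm at most $C\|u_0\|$, such that
$\int_\cD f\overline\varphi\,dxdt=-(u_0,\varphi(0))$ for all $\varphi_T$. For this control,
$$
(u(T),\varphi_T)=(u_0,\varphi(0))+\int\limits_\cD f\overline\varphi\,dxdt=0.
$$
Hence $u(T)=0$.\hfill$\square$

\section{Appendix}

{\bf Proof of Lemma \ref{Lan}}. We use the method of nested domains \cite{MN}. By scaling, we may assume
that $r=1$, $x=0$, $t=0$. By Cauchy's inequalities, $|D^\beta a_\alpha|\le C^{|\beta|+1}\beta!$ in
$B_{3/4}$. Fix $k\ge1$ and put
$$
h=\tfrac14\min\big\{k^{-1},(\tau/k)^{\frac1{2m}}\big\},\qquad
Q_j=B_{\frac34-jh}\times(-\tfrac34\tau+jh^{2m},0),\quad0\le j\le k.
$$
All these cylinders contain $Q=B_{1/2}\times(-\tau/2,0)$.

We need the interior $L_2$ estimate
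\begin{multline}\label{loc}
h^{2m}\|\partial_tv\|_{L_2(Q_{j+1})}+\sum_{|\alpha|\le2m}h^{|\alpha|}\|D^\alpha v\|_{L_2(Q_{j+1})}\\
\le C\big(h^{2m}\|\cL v\|_{L_2(Q_j)}+\|v\|_{L_2(Q_j)}\big).
\end{multline}
It requires no regularity of the coefficients in $t$, and follows from \cite[Theorem 2]{DK} by the
usual localization and scaling. The standard argument with difference quotients shows that all
derivatives $D^\beta u$ and $\partial_tD^\beta u$ belong to $L_2(Q_0)$.

For $j<k$, let $M_j$ be $h^j$ times the maximum of the left-hand side of (\ref{loc}) over
$v=D^\beta u$, $|\beta|=j$. Then $M_0\le C\|u\|_{L_2(Q_0)}$. For $|\beta|=j\ge1$ we have
$h^j\|D^\beta u\|_{L_2(Q_j)}\le M_{j-1}$. Differentiating the equation and using
$\binom\beta{\beta'}\beta'!\le j^{|\beta'|}$, we also get
$$
h^{2m+j}\|\cL D^\beta u\|_{L_2(Q_j)}\le\sum_{i=1}^jC^{i+1}(jh)^iM_{j-i}.
$$
Since $jh\le1$, (\ref{loc}) yields $M_j\le\sum_{i=1}^jC^{i+1}M_{j-i}$. By induction,
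$M_j\le C^{j+1}\|u\|_{L_2(Q_0)}$, with a constant independent of $k$ and $\tau$.

Given $\beta$, take $k=|\beta|+n+1$. The embedding theorems in $x$ and in $t$ (note that
$\tau\ge h^{2m}$) show that $D^\beta u$ is continuous in $\overline Q$ and
$$
\sup_Q|D^\beta u|\le C^kh^{-k-2m}\|u\|_{L_2(Q_0)}.
$$
Put $s=\tau^{-\sigma}$. Then $(k/\tau)^{\frac1{2m}}=k^{\frac1{2m}}s^{1-\frac1{2m}}\le k+s$. Hence
$h^{-1}\le4(k+s)$, and $(k+s)^{k+2m}\le(k+2m)!\,e^{k+s}$. We conclude that
$$
\sup_Q|D^\beta u|\le C^{|\beta|+1}|\beta|!\;e^s\,\|u\|_{L_2(Q_0)}.
$$
Summing the Taylor series of $u(\cdot,0)$, we arrive at (\ref{an}).\hfill$\square$
\medskip

Finally, we describe the norm used in Lemma \ref{Lstep}. Let $n\ge2$, $Q=(-R,R)^{n-1}$, $\xi\ge1$ and
$N\in\mathbb N$. For $0\le k\le N$, denote by ${\cal K}_k$ the set of $\psi\in C_0^\infty(Q)$ such that
$\|D^\alpha\psi\|_{L_1}\le\xi^{|\alpha|}$ for $|\alpha|\le k$. For $f\in C(\overline Q)$ put
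$$
[f]_k=\sup_{\psi\in{\cal K}_k}\Big|\int\limits_Qf\psi\,dx'\Big|,\qquad
\|f\|_X=\max_{0\le k\le N}e^{k-N}[f]_k.
$$

\begin{lem}\label{Lnorm}
There is $C_0=C_0(n)\ge1$ such that the following statements hold whenever $R\xi\ge C_0N$.
\smallskip

{\rm(i)} $e^{-N}\sup|f|\le\|f\|_X\le\sup|f|$.
\smallskip

{\rm(ii)} $\|D^\alpha f\|_X\le(e\xi)^{|\alpha|}\big(\|f\|_X+|\alpha|\,e^{-N}\|f\|_{C^{|\alpha|}(\overline Q)}\big)$.
\smallskip

{\rm(iii)} If $a$ is holomorphic and bounded by $M$ in the polydisc $\{|z_j|<2R\}$, then
$\|af\|_X\le2M\|f\|_X$.
\smallskip

{\rm(iv)} If $12n\le h\xi\le N$ and $|D_j^kf|\le k!\,h^{-k}$ in $Q$ for all $j<n$ and $k\ge0$, then
$$
|f(0)|\le C(n)\,(R\xi)^{n-1}\big(\|f\|_X+e^{-h\xi/12}\big).
$$
\end{lem}

\begin{proof}
(i) We have $[f]_k\le[f]_0=\sup|f|$.
\smallskip

(ii) If $k\ge1$ and $\psi\in{\cal K}_k$, then $\xi^{-1}D_j\psi\in{\cal K}_{k-1}$. Thus
$[D_jf]_k\le\xi[f]_{k-1}$, and
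$$
\|D_jf\|_X\le e\xi\|f\|_X+e^{-N}\sup|D_jf|.
$$
It remains to iterate this inequality.
\smallskip

(iii) In $Q$ we have $|D^\beta a|\le M\beta!\,R^{-|\beta|}$. For $\psi\in{\cal K}_k$ and $|\alpha|\le k$,
the Leibniz rule gives
$$
\|D^\alpha(a\psi)\|_{L_1}\le M\xi^{|\alpha|}\sum_\beta\Big(\frac N{R\xi}\Big)^{|\beta|}\le2M\xi^{|\alpha|},
$$
provided $C_0$ is large. Hence $[af]_k\le2M[f]_k$.
\smallskip

(iv) We use a cut-off function of Ehrenpreis type. By \cite[Theorem 1.4.2]{H}, there is
$\chi\in C_0^\infty(Q)$ with $\chi(0)=1$ and $|D^\alpha\chi|\le(C(n)N/R)^{|\alpha|}$ for $|\alpha|\le N$.
For large $C_0$ this bound does not exceed $(\xi/12)^{|\alpha|}$. Let
$Z=[-\xi/2,\xi/2]^{n-1}$. By Fourier inversion,
$$
f(0)=\int\limits_Qf\chi\varphi\,dx'+(2\pi)^{1-n}\int\limits_{\R^{n-1}\setminus Z}\widehat{\chi f}(\vartheta)\,d\vartheta,
\qquad\varphi(x')=(2\pi)^{1-n}\int\limits_Ze^{-ix'\cdot\vartheta}\,d\vartheta.
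$$
Since $|D^\alpha\varphi|\le\xi^{n-1}(\xi/2)^{|\alpha|}$, the function $|Q|^{-1}\xi^{1-n}\chi\varphi$
belongs to ${\cal K}_N$. So the first term is at most $|Q|\,\xi^{n-1}\|f\|_X$.

To estimate the second term, take $k=\lfloor h\xi/12\rfloor$, so that $n\le k\le N$. Then
$|D_j^k(\chi f)|\le(\xi/12+k/h)^k\le(\xi/6)^k$. Therefore, outside $Z$,
$$
|\widehat{\chi f}(\vartheta)|\le|Q|\Big(\frac\xi{6\max_j|\vartheta_j|}\Big)^k\le
|Q|\,3^{-k}\Big(\frac\xi{2\max_j|\vartheta_j|}\Big)^n.
$$
The integral of the right-hand side over $\R^{n-1}\setminus Z$ is at most
$C(n)|Q|\,\xi^{n-1}e^{-h\xi/12}$, and (iv) follows.
\end{proof}

\end{document}
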